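# Interpretable groups in p-adically closed fields are quotients of semialgebraic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every group interpretable in a $p$-adically closed field is the quotient of a semialgebraic group by a definably compact normal subgroup. We also prove the conjecture that $p$-adic Nash groups are algebraic up to finite index and finite kernel. Together these results describe all groups interpretable in $\mathbb Q_p$ in terms of algebraic groups. As a consequence, every definably amenable interpretable group has a dfg/fsg decomposition. The abelian case of this was conjectured by Johnson and Yao.

## 1. Introduction

A *$p$-adically closed field* is a model $K$ of $\mathrm{Th}(\mathbb Q_p)$; we do not treat finite extensions of $\mathbb Q_p$. Write $v$ for the valuation, $\mathcal O$ for its ring and $\Gamma$ for the value group. An interpretable set is *semialgebraic* if it is in definable bijection with a definable subset of some $K^n$. The groups $\Gamma$, $K/\mathcal O$ and $\mathrm{SL}_n(\mathcal O/a\mathcal O)$, with $v(a)$ nonstandard, are interpretable but not semialgebraic.

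**Previous results.** In o-minimal structures, interpretable groups are definable [EPR]. The $p$-adic imaginaries were classified in [HMR], but that classification does not take group laws into account. For interpretable groups the following was known.

- Halevi, Hasson and Peterzil attached infinitesimal subgroups to them [HHP1]. They proved that the definably semisimple ones are linear modulo a finite subgroup [HHP2].
- Johnson [Jo] gave them a canonical topology and proved that definable compactness is equivalent to fsg. He deduced that compact groups interpretable in $\mathbb Q_p$ itself are semialgebraic.

More was known for semialgebraic groups.

- The definably simple ones are classified in [GHM].
- The definably amenable ones are extensions of an fsg group by a dfg group. This is due to Johnson and Yao [JY1] in the abelian case, and to Pillay, Yao and Zhang [PYZ] in general.
- Over $\mathbb Q_p$ they are locally algebraic [HP]. The definably amenable ones are algebraic up to finite index and finite kernel [JY2]. The general case is recorded as a longstanding problem in [PYZ, Conjecture 1.3].

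Our main theorem makes no assumption on the group.

**Theorem A.** *Let $G$ be a group interpretable in a $p$-adically closed field. Then $G$ is definably isomorphic to $H/C$, where $H$ is a semialgebraic group and $C$ is a definably compact definable normal subgroup.*

**Theorem B.** *Let $G$ be a group interpretable in $\mathbb Q_p$.*

1. *If $G$ is semialgebraic, then a definable subgroup of finite index has a definable homomorphism, with finite kernel and open image, to $\mathbf H(\mathbb Q_p)$ for some algebraic group $\mathbf H$.*
2. *In general, there are a definable subgroup $G_0$ of finite index and a finite normal subgroup $F$ of $G_0$ such that $G_0/F\cong H/C$ definably. Here $H$ is an open semialgebraic subgroup of some $\mathbf H(\mathbb Q_p)$, and $C$ is a compact semialgebraic normal subgroup of $H$.*
3. *If $G$ is countable, it has a subgroup of finite index definably isomorphic to $\mathbb Z^s\times(\mathbb Q_p/\mathbb Z_p)^r$.*

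Part (1) is [PYZ, Conjecture 1.3]. The metaplectic cover of $\mathrm{SL}_2(\mathbb Q_p)$ shows that the finite kernel is needed.

Recall that a group has *dfg* (respectively *fsg*) if it has a global type all of whose translates are definable over (respectively finitely satisfiable in) one small model.

**Corollary C.** *A definably amenable group interpretable in a $p$-adically closed field has an interpretable normal dfg subgroup with fsg quotient.*

The abelian case is [JY1, Conjecture 5.14].

**Outline.** Section 3 reduces Theorem A to groups that are compact modulo a central torus. The theorem of [HHP2] is used there. The remaining difficulty lies in pseudofinite groups, that is, in families of finite groups uniformly interpretable in $\mathbb Q_p$. Section 4 puts analytic coordinates on a large subgroup of such a group. Sections 5 and 6 use a variant of the Greenberg transform to pass to the residue field of a coarsened valuation, and conclude by induction on the rank of the value group.

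## 2. Conventions and tools

### 2.1 Definability

We work in a monster model $\mathbb K\succ\mathbb Q_p$. From now on *definable* means definable with parameters in $\mathbb K^{\rm eq}$. Groups, subgroups and maps are definable unless the context says otherwise.

We use two forms of transfer. If objects with given first-order properties exist over $\mathbb K$, then they exist over every model over which the input is defined. Conversely, a first-order assertion about definable objects can be checked by letting their parameters range over $\mathbb Q_p$. We call this checking it in the *standard fibres*.

We use Macintyre's quantifier elimination, Denef's cell decomposition [De], and definable Skolem functions in the field sort. If $M$ is a model and $a$ is a tuple from $\mathbb K$, the relative algebraic closure $M\langle a\rangle$ of $M(a)$ is a model. A surjection onto a semialgebraic set has a definable section. So semialgebraic groups are closed under extensions. The quotient of a semialgebraic set by an equivalence relation with finite classes is semialgebraic.

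Dimension extends additively to all definable sets [Jo, §2]. A map from a set of dimension $0$ to $\mathbb K$ has finite image.

A set is *$\Gamma$-internal* if it is the image of a subset of some $\Gamma^n$. It then embeds in a power of $\Gamma$, because $\Gamma$ is a stably embedded model of Presburger arithmetic. For example, $\mathbb K^\times/(1+p^j\mathcal O)$ is $\Gamma$-internal.

Write $\mathbb K^{\times n}$ for the group of $n$th powers. By cell decomposition, an unbounded subgroup of $\mathbb K^\times$ has finite index. By transfer, a subgroup of $\mathbb K^n$ containing no line is bounded.

### 2.2 Topology

Every group $G$ has a canonical definable Hausdorff group topology, locally modelled on $\mathbb K^{\dim G}$. Subgroups are closed, homomorphisms are continuous, surjective homomorphisms are open, and maps are generically continuous [Jo].

*Compact* will mean definably compact. This property is definable in families, and it agrees with compactness in standard fibres. Definable types on compact sets converge [AJ].

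The group $G$ is the union of an increasing definable family $(G_\gamma)_{\gamma\ge0}$ of compact open sets [JY1, §5]. The *height* $h(g)$ is the least $\gamma$ with $g\in G_\gamma$. A set is *bounded* if $h$ is bounded on it. An element is *$M$-bounded* if its height is at most some element of $\Gamma(M)$.

Products, inverses and homomorphic images of bounded sets are bounded. Under a surjective homomorphism, every bounded set is the image of a bounded set. A subgroup is compact if and only if it is bounded. We call $H\le G$ *cocompact* if $G=\Omega H$ for some bounded $\Omega$.

Standard fibres are $p$-adic Lie groups, with a uniformly definable analytic chart at the identity (see [Pi] and [HHP2, §3.3]). So $\mathrm{Lie}(G)$ and $\mathrm{Ad}$ are definable, and $G$ has arbitrarily small compact open semialgebraic subgroups.

A compact $p$-adic Lie group is topologically finitely generated. Hence it has finitely many open subgroups of each index, and its automorphism and outer automorphism groups are profinite. In particular, *a compact normal subgroup $C$ of $G$ has arbitrarily small open subgroups that are normal in $G$*: take normal cores.

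We call $G$ *almost compact* if it has a central subgroup $T$ such that $G/T$ is compact and $T$ is the image of a finite-index subgroup of some $(\mathbb K^\times)^s$.

### 2.3 Covers

A *cover* of $G$ is a surjective homomorphism $H\to G$ with $H$ semialgebraic.

**Lemma 2.1.** *The group $G$ has a cover in each of the following cases:*

- *$G/N$ has a cover, for some compact semialgebraic $N\trianglelefteq G$;*
- *a subgroup $G_0$ of finite index has a cover.*

*The constructions preserve compactness of the cover, compactness of its kernel and, if $G$ is abelian, commutativity of the cover.*

*Proof.* In the first case use the fibre product $G\times_{G/N}H$.

In the second case we may assume that $G_0$ is normal, of index $n$. Embed $G$ in $G_0^n\rtimes\mathrm{Sym}(n)$ and take its preimage in $H^n\rtimes \mathrm{Sym}(n)$. If $G$ and $H$ are abelian, choose instead $g_1,\dots,g_r$ generating $G$ modulo $G_0$, and lifts $h_i\in H$ of $ng_i$. Then $(H\times\mathbb Z^r)/\langle(-h_i,ne_i)\rangle$ covers $G$. ∎

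### 2.4 Algebraic groups

Let $\mathbf B=\mathbf U\rtimes\mathbf T$ be a connected split solvable algebraic group. Put
$$U=\mathbf U(\mathbb K),\qquad \mathbb G_m^0=\bigcap_n\mathbb K^{\times n},\qquad T^0=(\mathbb G_m^0)^{\dim \mathbf T},\qquad B^0=U\rtimes T^0 .$$
Then $B^0$ is the intersection of the finite-index subgroups of $\mathbf B(\mathbb K)$. As $\mathbf B(\mathbb K)$ has dfg, $B^0$ carries a definable type invariant under left translation by $B^0$.

A *morphism* $B^0\to G$ is a homomorphism that is the restriction of a definable map. By saturation it extends to a homomorphism on a finite-index subgroup of $\mathbf B(\mathbb K)$. If the target is a linear algebraic group, the Zariski closure of the graph is isogenous to $\mathbf B$. Hence the morphism is algebraic on $U$, and it maps $T^0$ into a split torus by a rational matrix of exponents.

Semialgebraic dfg groups are closed under extensions [JY1, Lemma 2.3]. After passing to finite index, each of them maps to some $\mathbf B(\mathbb K)$ with finite kernel and finite-index image [PYZ, Theorem 5.6].

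Now let $\mathbf L$ be an adjoint $\mathbb Q_p$-simple group. There are finitely many in each dimension, so every adjoint $\mathbb K$-simple group comes from $\mathbb Q_p$. If $\mathbf L$ is anisotropic, then $\mathbf L(\mathbb Q_p)$ is compact. Otherwise let $\mathbf L^+$ be the image of the points of the simply connected cover. We use the following facts.

- $\mathbf L^+(\mathbb Q_p)$ is simple, has finite index in $\mathbf L(\mathbb Q_p)$, and lies in every unbounded open subgroup [PlR], [Pr].
- It has a universal topological central extension, with finite kernel [PR].
- It has finite commutator width. Indeed, $\mathbf L^+(\mathbb K)$ is perfect by [PYZ, Theorem B], and $\mathbb K$ is saturated.

A group $L$ is *of Levi type* if it is perfect, its centre is finite, and $L/Z(L)$ is a possibly empty product of groups $\mathbf L_i^+(\mathbb K)$. Such a group is semialgebraic.

If $L\trianglelefteq G$ is of Levi type, then
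$$L\,C_G(L)\ \text{ has finite index in }G. \tag{2.1}$$
Indeed, $\mathrm{Ad}(L)$ has finite index in $\mathrm{Aut}(\mathrm{Lie}\,L)$. An element acting trivially on $\mathrm{Lie}\,L$ centralizes $L/Z(L)$, and hence centralizes the perfect group $L$.

## 3. Reduction to almost compact groups

Suppose that $G$ is the image of a subset of $\mathbb K^d$, with everything defined over a model $M$. Each $g\in G$ is defined over a model $M'\supseteq M$ of transcendence degree at most $d$ over $M$. Abhyankar's inequality gives:

> (∗) There is no tower $M=M_0\subseteq\dots\subseteq M_{d+1}$ with elements $\gamma_i\in\Gamma(M')\cap\Gamma(M_i)$ such that $\gamma_i>\Gamma(M_{i-1})$ for $1\le i\le d+1$.

**Lemma 3.1.** *If $G_0<\dots<G_r\le G$ and no $G_{i-1}$ is cocompact in $G_i$, then $r\le d$.*

*Proof.* Assume that the $G_i$ are defined over $M=M_0$. Put $\eta_i(g)=\min h(gG_i)$. For $i=r,\dots,1$, choose $g_i\in G_i$ with $\eta_{i-1}(g_i)>\Gamma(M_{r-i})$, and a model $M_{r-i+1}\supseteq M_{r-i}$ containing $g_i$.

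Let $g=g_r\cdots g_1$. Then $\eta_{i-1}(g)=\eta_{i-1}(g_r\cdots g_i)$ lies in $\Gamma(M_{r-i+1})$ and exceeds $\Gamma(M_{r-i})$. Now apply (∗). ∎

Write $u(G)$ for the maximal length of such a chain. If $N\trianglelefteq G$ is unbounded, then $u(G/N)<u(G)$.

The next lemma sharpens the Peterzil–Steinhorn theorem of [JY1, §5].

**Lemma 3.2.** *If $A$ is an unbounded abelian group, there is a nontrivial morphism $\mathbb K\to A$ or $\mathbb G_m^0\to A$.*

*Proof.* Choose $c:\mathbb K\to A$ such that $c(y)$ has least height among the elements of height at least $-v(y)$. Let $x$ be infinite over $\mathbb K$, and put $\mathbb K'=\mathbb K\langle x\rangle$. This is a field of Puiseux series over $\mathbb K$. Write $o(1)$ for its infinitesimals. The type over $\mathbb K$ of an infinite element is definable, and is determined by its cosets modulo $n$th powers.

*Claim.* The values of $h(c(y)-c(x))$, for $y\in\mathbb K'$, that lie in $\Gamma(\mathbb K)$ are cofinal in $\Gamma(\mathbb K)$.

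Suppose they are at most $\gamma_0$. Let $M$ define everything, including $\gamma_0$. For $1\le i\le d+1$ let $x_i$ realize the type of $x$ over $M_{i-1}$, where $M_i=M\langle x_1,\dots,x_i\rangle$. Put $s_i=\sum_{j\le i}c(x_j)$, and choose $M'$ as above for the element $s_{d+1}$.

We find, by downward induction, elements $g_i\in A(M')$ such that $g_i-s_i$ is $M$-bounded. Start with $g_{d+1}=s_{d+1}$. Given $g_i$, choose $y\in M'$ minimizing $h(g_i-c(y))$. Comparison with $x_i$ shows that $g_i-c(y)$ is $M_{i-1}$-bounded. So $c(y)-c(x_i)$ is $M_{i-1}$-bounded, and by assumption its height is at most $\gamma_0$. Take $g_{i-1}=g_i-c(y)$. The heights $h(g_i)$ now contradict (∗). This proves the claim.

Apply cell decomposition over $\mathbb K'$ to the function $y\mapsto h(c(y)-c(x))$. On a cell with centre $y_0$ it is an affine function of $v(y-y_0)$. On some cell its values in $\Gamma(\mathbb K)$ are cofinal. So there are $y_0,e\in\mathbb K'$ and $S\subseteq\mathbb K^\times$ such that, for $s\in S$,
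$$h\big(c(y_0+e(s+o(1)))-c(x)\big)$$
lies in $\Gamma(\mathbb K)$, depends only on $s$, and is unbounded as $s$ varies. All these arguments of $c$ are infinite.

*Case 1: $z=y_0/e$ is infinite.* Then $y_0$ is infinite, and $y_0=\psi(z)$ for a $\mathbb K$-definable function $\psi$ with leading Puiseux exponent $\mu>0$. We have $\psi(z+s)=y_0+e(\mu s+o(1))$.

Let $\Sigma$ be the definable set of $s\in\mathbb K$ for which $c\psi(z+s)-c\psi(z)$ is $\mathbb K$-bounded. For $s\in\Sigma$ let $\sigma(s)$ be the limit of this expression along $\mathrm{tp}(z/\mathbb K)$. This type is translation invariant, so $\Sigma$ is a subgroup and $\sigma$ is a homomorphism. The set $\mu^{-1}(S-S)$ lies in $\Sigma$ and has unbounded image. So $\Sigma$ is not compact, and $\Sigma=\mathbb K$.

*Case 2: $y_0/e=s_0+o(1)$ with $s_0\in\mathbb K$.* Then $c(es)-c(x)$ is $\mathbb K$-bounded for each $s\in S+s_0$, with unbounded heights. The heights are still unbounded on the intersection of $S+s_0$ with some coset $s_1\mathbb G_m^0$, where $s_1\in S+s_0$.

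Put $z=es_1$, and define $\Sigma$ and $\sigma$ from $c(zs)-c(z)$ as before. The type of $z$ is $\mathbb G_m^0$-invariant. By saturation there is $n$ such that $\Sigma\cap\mathbb K^{\times n}$ is a subgroup on which $\sigma$ is a homomorphism. The image is unbounded, so this subgroup has finite index in $\mathbb K^\times$. ∎

The next lemma is close to the result of [PYZ] that dfg groups act essentially trivially on fsg groups.

**Lemma 3.3.** *Let $E\to G$ be surjective with compact kernel $C$. Every morphism $B^0\to G$ lifts uniquely to a morphism $B^0\to E$. The lift centralizes $C$ and is uniformly definable in families. In particular, a morphism with bounded image is trivial.*

*Proof.* Let $q$ be the invariant definable type on $B^0$, and let $f$ be any definable lift. Put
$$\sigma(x)=\lim_{y\to q}f(xy)f(y)^{-1}.$$
The limit exists in the compact set $f(x)C$. Invariance of $q$ makes $\sigma$ a homomorphism.

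Now let $\sigma$ be any lift that is a morphism, and let $c\in C$. The element $c_\infty=\lim_q\sigma(y)c\,\sigma(y)^{-1}$ commutes with $\sigma(B^0)$. Let $V$ be an open subgroup of $C$ that is normal in $E$. Conjugating back from $\sigma(y)c\,\sigma(y)^{-1}\in c_\infty V$ gives $c\in c_\infty V$. As $V$ can be arbitrarily small, $c=c_\infty$. So $\sigma$ centralizes $C$.

Two lifts $\sigma_1,\sigma_2$ are conjugate by $\lim_q\sigma_1(y)\sigma_2(y)^{-1}\in C$, so they are equal. ∎

We record one consequence.

> (∗∗) If $C\trianglelefteq A$ is compact and $A/C$ is unbounded and abelian, then $Z(A)$ is unbounded.

To see this, lift a morphism given by Lemma 3.2. By uniqueness, the lift is fixed by conjugation.

Call a group *additive* if it is a homomorphic image of some $\mathbb K^n$.

**Lemma 3.4.** *An unbounded abelian normal subgroup $A_0$ of $G$ contains an unbounded subgroup $A=\tilde A/\Lambda$, with $\Lambda$ compact, of one of the following forms.*

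1. *$\tilde A=\mathbb K^n$, $A$ is normal in $G$, and conjugation lifts to a definable linear action of $G$ on $\tilde A$.*
2. *$\tilde A=\mathbb K^{\times m}$, and $A$ is central in a finite-index subgroup of $G$.*

*Every additive normal subgroup has a presentation as in (1).*

*Proof.* The morphisms $\mathbb K\to A_0$ form a $\mathbb K$-vector space $W$. The morphisms $\mathbb G_m^0\to A_0$ form a $\mathbb Q$-vector space $Y$.

Any $n$ independent elements of $W$ or of $Y$ give a homomorphism from $\mathbb K^n$ or $(\mathbb K^{\times m})^n$ to $A_0$. Its kernel is compact, since otherwise Lemma 3.2 applied to the kernel would give a linear relation. Lemma 3.1 now bounds $n$. So $W$ and $Y$ are finite dimensional.

If $W\ne0$, take $\tilde A=W$, mapping to $A_0$ by evaluation at $1$. This map is onto when $A_0$ is additive.

Otherwise there is a nonzero $\sigma\in Y$, by Lemma 3.2. Since $Y$ is countable, countably many cosets of the groups $C_G(\sigma(\mathbb K^{\times m}))$ cover $G$. By saturation, one of these groups has finite index. ∎

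Call a group $S$ *split* if there is a homomorphism $B_1\to S$ with compact kernel and finite-index image, where $B_1$ has finite index in some $\mathbf B(\mathbb K)$ as in §2.4.

**Lemma 3.5.** *Let $A\trianglelefteq S$ be additive, or central and of the form in Lemma 3.4(2). If $S/A$ is split, then so is $S$.*

*Proof.* After a pullback we may assume that $S/A=B_1$. Write $A=\tilde A/\Lambda$, with $B_1$ acting on $\tilde A$. A definable section gives a cocycle $B_1^2\to A$. Lift it to a map $c:B_1^2\to\tilde A$. Then $\omega=\partial c$ is a $3$-cocycle with values in the compact group $\Lambda$.

Put $b(x,y)=\lim_{z\to q}\omega(x,y,z)$. Letting the last variable tend to $q$ in the equation $\partial\omega=0$ gives $\omega=-\partial b$ on $B^0$. So $c+b$ is a cocycle on $B^0$, and hence on a finite-index subgroup $B_2$ of $B_1$.

This cocycle defines a semialgebraic extension $\tilde S$ of $B_2$ by $\tilde A$. It maps to $S$ with kernel $\Lambda$ and finite-index image. The group $\tilde S$ has dfg. So a finite-index subgroup of $\tilde S$ maps with finite kernel onto a finite-index subgroup of some $\mathbf B'(\mathbb K)$. By Lemma 3.3, this map has a homomorphic section on a finite-index subgroup. ∎

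**Lemma 3.6.** *If $E$ is a central extension of a group $L$ of Levi type, then $[E,E]$ is definable, is of Levi type, and maps onto $L$.*

*Proof.* We have $E=Z(E)[E,E]$. By the three subgroups lemma, the preimage of $Z(L)$ is central in $E$. So we may assume $L=\prod\mathbf L_i^+$.

Suppose there is one factor. In every standard fibre, $[E,E]$ is a quotient of the universal topological central extension of $\mathbf L^+(\mathbb Q_p)$. This bounds both its commutator width and the order of its centre, uniformly. The assertion follows by transfer.

In general, the perfect groups obtained from different factors commute modulo the centre, hence commute. Take their product. ∎

Let $\mathrm{FC}(N)$ be the definable subgroup of elements of $N$ whose conjugacy class is bounded.

**Lemma 3.7.** *If $N$ is unbounded and its adjoint representation is trivial, then $Z(\mathrm{FC}(N))$ is unbounded.*

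*Proof.* The assertion is first order, so we may work over $\mathbb Q_p$. Choose a compact normal subgroup $C$ of maximal dimension. Compact normal subgroups of $N/C$ are then discrete, hence finite.

By [HHP2, Theorem 1], either $N/C$ has an infinite abelian normal subgroup, or it is linear modulo a finite subgroup. In the second case the linear group has abelian Lie algebra, so it is virtually abelian. In both cases (∗∗) gives an unbounded abelian subgroup $A_0\trianglelefteq N$.

Apply Lemma 3.4. We obtain a nontrivial morphism $\sigma$ into $A_0\cap\mathrm{FC}(N)$. This is clear in case (2). In case (1) with $\Lambda=0$, the action on $\tilde A$ is part of the adjoint action, so it is trivial. In case (1) with $\Lambda\neq 0$, use a line meeting the invariant compact group $\Lambda$ nontrivially.

For $g\in\mathrm{FC}(N)$, the map $x\mapsto[g,\sigma(x)]$ is a morphism into $A_0$ with bounded image, so it is trivial. Thus $\sigma$ maps into $Z(\mathrm{FC}(N))$. ∎

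**Proposition 3.8.** *Let $N\trianglelefteq G$. Suppose that no unbounded abelian subgroup of $N$ is normal in $G$. Then $N$ has a cocompact subgroup of Levi type that is normal in $G$.*

*Proof.* Let $\mathfrak s$ be the quotient of $\mathrm{Lie}(N)$ by its solvable radical. Let $J$ be the kernel of $N\to\mathrm{Aut}(\mathfrak s)$.

By Lemma 3.7, $\ker\mathrm{Ad}_N$ is compact. The linear group $J/\ker \mathrm{Ad}_N$ has solvable Lie algebra. The derived series of the identity component of its Zariski closure gives a $G$-invariant series with finite or abelian factors. Applying (∗∗) along this series shows that $J$ is compact.

The group $N/J$ is open in $\mathrm{Aut}(\mathfrak s)$, whose identity component is a product $\prod\mathbf L_i$ of adjoint simple groups. Let $N'$ be the intersection of $N/J$ with this product. Suppose that the $i$th projection of $N'$ is unbounded. Then it contains $\mathbf L_i^+$. So $N'\cap\mathbf L_i^+$ is open and normal in $\mathbf L_i^+$, and therefore equals $\mathbf L_i^+$. The product $\bar L$ of these groups $\mathbf L_i^+$ is $G$-invariant and cocompact in $N/J$.

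Let $E\le N$ be the preimage of $\bar L$. In standard fibres, the map from $\bar L$ to the profinite group $\mathrm{Out}(J)$ is trivial. Hence $C_E(J)$ is a central extension of $\bar L$. By Lemma 3.6, its commutator subgroup is as required. ∎

An *additive series* for $R\trianglelefteq G$ is a finite series from $1$ to $R$, consisting of normal subgroups of $G$, with additive factors.

**Lemma 3.9.** *If $R\trianglelefteq G$ has an additive series and $G/R$ is compact, then every bounded subset of $G$ lies in a compact subgroup. In particular, $G=RC$ for some compact subgroup $C$.*

*Proof.* By induction, starting at the top of the series, we may assume that $R$ is additive. Enlarge the given set to a bounded symmetric set $\Omega\ni1$ with $G=\Omega R$. The union of the $G$-conjugates of $\Omega^3\cap R$ is bounded, since $R$ is abelian. So it lies in a compact subgroup of $R$, and hence in the normal core $R_0$ of that subgroup. Then $\Omega R_0$ is a bounded subgroup. ∎

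**Theorem 3.10.** *Let $G$ be any group. After replacing $G$ by a subgroup of finite index, there are:*

- *a unipotent algebraic group $U$, with a definable action of $G$ by algebraic automorphisms;*
- *a homomorphism $\pi:U\to G$, equivariant for this action and conjugation;*
- *a subgroup $L$ of Levi type, and an almost compact subgroup $D\le C_G(L)$;*

*such that $\pi(U)LD$ has finite index in $G$.*

*Proof.* **Step 1: the split radical.** Call a group *reductive* if none of its finite-index subgroups has an unbounded abelian normal subgroup. We use induction on $u(G)$, with Lemmas 3.4 and 3.5, to find, after passing to finite index, a split normal subgroup $S$ with $G/S$ reductive. Let $\pi:B_1\to S$ witness that $S$ is split, with $\mathbf B=\mathbf U\rtimes\mathbf T$.

By Lemma 3.3, conjugation by $g\in G$ lifts uniquely to an automorphism $\alpha_g$ of $B^0$. By §2.4, $\alpha_g$ acts algebraically on $U$ and permutes the groups $T'^0$ attached to the maximal tori $\mathbf T'$. By uniqueness, $\alpha_{\pi(b)}$ is conjugation by $b$.

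**Step 2: making the torus central.** Maximal tori of $\mathbf B$ are conjugate under $U$. The stabilizer of $T^0$ acts on $T^0$ through a countable group of rational matrices. As in Lemma 3.4, saturation gives an $m$ with the following property. If
$$T=\pi\big((\mathbb K^{\times m})^{\dim\mathbf T}\big),\qquad G_1=C_G(T),$$
then $\pi(U)G_1$ has finite index in $G$.

Let $U_1=C_U(\mathbf T)$. This group is $G_1$-invariant. If $\pi(b)\in G_1$, then $b$ centralizes $\mathbf T$ by uniqueness of lifts. So $\pi(U_1)T$ has finite index in $S\cap G_1$. Hence $Q=G_1/\pi(U_1)T$ is reductive. By Proposition 3.8, $Q$ has a cocompact normal subgroup $\bar L$ of Levi type.

**Step 3: lifting $\bar L$.** Let $E\le G_1$ be the preimage of $\bar L$. Let $\mathfrak l$ be a Levi subalgebra of $\mathrm{Lie}(E)$, and let $G_2$ be its stabilizer in $G_1$. Since $T$ is central, Malcev's theorem shows that all Levi subalgebras of $\mathrm{Lie}(E)$ are conjugate under $\mathrm{Ad}\,\pi(U_1)$. So $G_1=\pi(U_1)G_2$. The stabilizer $U_2$ of $\mathfrak l$ in $U_1$ is algebraic, and $G_2/\pi(U_2)T=Q$.

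Consider the action of $E_2=E\cap G_2$ on $\mathrm{Lie}(U_2)$. The algebra $\mathfrak l$ acts trivially on the quotient $\mathrm{Lie}(\pi(U_2))$, because these are ideals of $\mathrm{Lie}(E_2)$ with zero intersection.

By Lemma 3.3, $E_2$ acts on the compact group $U\cap\ker\pi$ through $\bar L$. This action is trivial, since in standard fibres $\bar L$ has no nontrivial finite quotient.

So $\mathfrak l$ acts nilpotently on $\mathrm{Lie}(U_2)$, and therefore trivially. The kernel $E_3$ of the action of $E_2$ on $U_2$ thus has open normal image in $\bar L$, so it maps onto $\bar L$. It is a central extension of $\bar L$. By Lemma 3.6, $L=[E_3,E_3]$ is of Levi type. It is normal in $G_2$ and centralizes $\pi(U_2)T$.

**Step 4: the compact part.** Put $G_3=C_{G_2}(L)$. By (2.1), $LG_3$ has finite index in $G_2$. The group $G_3/\pi(U_2)T$ maps to $Q/\bar L$ with finite kernel, so it is compact. Lemma 3.9, applied to $G_3/T$, gives $D\ge T$ with $D/T$ compact and $G_3=\pi(U_2)D$. ∎

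## 4. Almost compact groups of dimension zero

**Definition.** A *Hensel group* is a group $P$ with a surjection $\varphi:\mathcal O^d\to P$ and a map $m:\mathcal O^{2d}\to\mathcal O^d$ such that
$$\varphi(x)\varphi(y)^{-1}=\varphi(m(x,y)),\qquad m(x,0)=x,\qquad m(x,x)=0 .$$
We require that $m(x,y)=x-y+(z_1,\dots,z_d)$, where $z=z(x,y)\in\mathcal O^e$ is the unique solution of a system
$$z=p^2f(x,y,z). \tag{4.1}$$
Here $e\ge d$, and $f$ is a tuple of polynomials over $\mathcal O$ with no terms of degree less than $2$.

**Lemma 4.1.** *Let $A\subseteq\mathcal O$ be a subring, not necessarily definable. Suppose that $A$ contains the coefficients of $f$ and the inverses of the elements of $1+pA$, and that $z(A^{2d})\subseteq A^e$.*

*Then $\varphi(A^d)$ is a group, and $\varphi(J^d)$ is a normal subgroup for every ideal $J$ of $A$. If $J'$ is an ideal with $p^2J\cdot J\subseteq J'\subseteq J$, then $\varphi$ induces a surjective homomorphism $(J/J')^d\to\varphi(J^d)/\varphi(J'^d)$.*

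Here the exponent $d$ denotes a Cartesian power.

*Proof.* Subtract two instances of (4.1), and invert a matrix congruent to $1$ modulo $pA$. This shows that $z$, and hence $m$, preserves congruences modulo every ideal of $A$. For $x,y\in J^d$, equation (4.1) then gives $m(x,y)\equiv x-y$ modulo $p^2J\cdot J$. The assertions follow from these two facts and the identities for $m$. ∎

Take $A=\mathcal O$ and put $P_j=\varphi(p^j\mathcal O^d)$. Then $P_j/P_{j+2}$ is a quotient of $(\mathbb Z/p^2)^d$, and its subgroup of $p$th powers is $P_{j+1}/P_{j+2}$. So each $P/P_j$ is a finite $p$-group generated by the images $\varphi(e_1),\dots,\varphi(e_d)$ of the standard basis.

The maps $m(\cdot,a)$ are bijective isometries of $\mathcal O^d$ that lift translations. So generic continuity of $\varphi$ implies continuity everywhere, and $P$ is compact.

If $\dim P=0$, then $\varphi$ is constant on the cosets of some ball. In that case the standard fibres of $P$ are finite $p$-groups generated by the $\varphi(e_i)$. So *no proper definable subgroup of $P$ contains all the $\varphi(e_i)$.*

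**Proposition 4.2.** *Let $G$ be almost compact of dimension $0$. Then $G$ has a Hensel subgroup $P$, and $P$ has a finite-index subgroup $P'$, such that $P'\trianglelefteq G$ and $G/P'$ is $\Gamma$-internal.*

*Proof.* By transfer we may take $\mathbb K$, for this proof, to be a nonprincipal ultrapower of $\mathbb Q_p$ over $\mathbb N$. Let $M$ be a countable model over which all the definable data below are defined.

**Step 1: regular functions.** The ring $V=\mathcal O[1/p]$ is a henselian valuation ring. Its maximal ideal is $\mathfrak M=\bigcap_jp^j\mathcal O$, and its residue field is $\mathbb Q_p$.

Elements of the henselization of $V[\xi_1,\dots,\xi_r]$ at $(\mathfrak M,\xi)$ define functions on $\mathfrak M^r$, which we call *regular*. Regular maps between powers of $\mathfrak M$ are closed under composition and satisfy the inverse function theorem.

Let $M'$ be a countable model. Call $a\in\mathcal O^r$ *generic over $M'$* if $g(a)\notin\mathfrak M$ for every polynomial $g$ over $\mathcal O(M')$ that has a unit coefficient. For such $a$ we claim:

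- (i) $\Gamma(M'\langle a\rangle)=\Gamma(M')$.
- (ii) All points of $a+\mathfrak M^r$ have the same type over $M'$.
- (iii) If $g$ is $M'$-definable and $g(a)\in\mathcal O$, then $\xi\mapsto g(a+\xi)$ is regular.

Indeed, $V$ induces the Gauss valuation on $M'(a)$. Its value group $\Gamma(M')/\mathbb Z$ is divisible, and its residue characteristic is $0$. So the algebraic extension $M'\langle a\rangle/M'(a)$ is unramified. This gives (i), and shows that $V\cap M'\langle a\rangle$ is a direct limit of étale $(V\cap M')[a]$-algebras.

By Hensel's lemma, $a\mapsto a+\xi$ extends to an $M'$-embedding of $M'\langle a\rangle$ into $\mathbb K$. On each of these étale algebras it is given by regular functions of $\xi$. The embedding is elementary by model completeness. This gives (ii) and (iii).

**Step 2: a measure, and boxes.** Let $T\le G$ witness almost compactness. Let $T_\gamma$ be the image of the torus elements whose coordinates have valuation in $[-\gamma,\gamma]$. Choose a bounded symmetric set $\Omega\ni1$ with $G=\Omega T$, and $\delta>\mathbb Z$ with $\Omega^2\subseteq\Omega T_\delta$.

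For $j\ge1$ put $\Omega_j=\Omega T_{j\delta}$. These sets are hyperfinite, and each is covered by finitely many translates of $\Omega_1$. So the group $G^*=\bigcup_j\Omega_j$ carries a $\sigma$-finite bi-invariant Loeb counting measure, normalized so that $\Omega_1$ has measure $1$.

By [HMR], and since $\dim G=0$, we may view $G$ as a subset of $\mathrm{GL}_n(\mathbb K)/\mathrm{GL}_n(\mathcal O)$. Let $X\subseteq\mathrm{GL}_n(\mathbb K)\subseteq\mathbb K^d$ be its preimage, where $d=n^2$, and let $\rho:X\to G$ be the projection. Give $X^*=\rho^{-1}(G^*)$ the Loeb measure coming from Haar measure, normalized so that $\rho$ preserves measure.

Apply cell decomposition to the coordinates one at a time, starting with the last. Outside a set of smaller dimension, $X$ is partitioned into finitely many cells. Each cell has centres $c_i(x_1,\dots,x_{i-1})$ and is a union of *boxes*
$$\{x:\ x_i-c_i(x_1,\dots,x_{i-1})=b_i(1+p^\ell a_i)\text{ with }a_i\in\mathcal O,\ \ 1\le i\le d\},\qquad b\in(\mathbb K^\times)^d .$$
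Here $\ell$ is a fixed positive integer. We may arrange that $v(\det x)$ and $\min\{\gamma\geq 0:\rho(x)\in\Omega T_\gamma\}$ are constant on each box.

The parametrization $a\mapsto x$ of a box is triangular, so it multiplies Haar measure by a constant. Choose a parameter $b$ for each box by an internal function. Then almost every $x$ has a box parameter $b(x)$ and coordinates $a(x)$. Define $\theta_x(\xi)\in G$ to be the image under $\rho$ of the point of the same box with coordinates $a(x)+\xi$.

**Step 3: the group law.** Let
$$\Theta=\{(x,y,z)\in (X^*)^3:\ \rho(x)\rho(y)=\rho(z)\}.$$
Give $\Theta$ the measure that lifts counting measure uniformly along the fibres of $\rho$. Given any two entries of a triple, the third has the form $su$. Here $s$ is an $M$-definable function of the two entries and $u\in\mathrm{GL}_n(\mathcal O)$. This gives three identifications of $\Theta$ with $X^*\times X^*\times\mathrm{GL}_n(\mathcal O)$, all measure preserving.

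Given $b(x)$ and $b(y)$, the tuple $(a(x),a(y),u)$ is uniformly distributed. For polynomials $g$ over $\mathcal O$ of a given degree having a unit coefficient, the measure of $\{v(g)\ge j\}$ tends to $0$ uniformly as $j\to\infty$. There are only countably many $M$-definable functions. So for almost every triple, $(a(x),a(y),u)$ is generic over $M'=M\langle b(x),b(y)\rangle$, and the same holds for the other two identifications. Call such a triple *good*.

Fix a good triple, and perturb $(a(x),a(y),u)$ by an element of $\mathfrak M^{3d}$. By (i) and (ii), the box of $z$ does not change and has a parameter in $M'$. Changing the parameter of a box changes its coordinates by an affine bijection of $\mathcal O^d$. So by (iii), the coordinates in the other two identifications change by regular functions.

By symmetry, the three coordinate systems on the set of perturbed triples are related by regular bijections of $\mathfrak M^{3d}$ with regular inverses.

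Write $\xi,\eta,\zeta$ for the perturbations of $a(x),a(y),a(z)$. Each of the three maps $(\xi,\eta)$, $(\eta,\zeta)$, $(\xi,\zeta)$ from $\mathfrak M^{3d}$ to $\mathfrak M^{2d}$ has surjective differential modulo $\mathfrak M$. Choose a $2d$-dimensional subspace of $\mathbb Q_p^{3d}$ complementary to all three kernels, and restrict to its $\mathfrak M$-points.

By the inverse function theorem, we obtain a regular operation $\zeta=\xi*\eta$ on $\mathfrak M^d$ with regular left and right divisions $\backslash$ and $/$. It satisfies $0*0=0$ and
$$\theta_x(\xi)\,\theta_y(\eta)=\theta_z(\xi*\eta). \tag{4.2}$$
Put
$$\varphi_x(\xi)=\theta_x(\xi)\rho(x)^{-1},\qquad m(\xi,\xi')=\big(\xi*(\xi'\backslash0)\big)/0 .$$
Then $m(\xi,0)=\xi$ and $m(\xi,\xi)=0$. Moreover (4.2) gives $\varphi_x(\xi)\varphi_x(\xi')^{-1}=\varphi_x(m(\xi,\xi'))$.

The map $m-(\xi-\xi')$ is regular and vanishes to second order at $0$. Take a presentation, with invertible Jacobian, of an étale algebra containing its components, and normalize the linear terms. The components then form part of the solution $t$ of a system $t=f_0(\xi,\xi',t)$, where $f_0$ is polynomial over $V$ with no terms of degree less than $2$.

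Rescale all variables by $p^j$. For large $j$ the system takes the form (4.1), and by saturation the identities above hold on $p^j\mathcal O^d$. So $\varphi_x(p^j\mathcal O^d)$ is a Hensel group.

**Step 4: normality.** Put $\nu_x=\theta_x(\mathfrak M^d)\rho(x)^{-1}$. For a good triple, (4.2) gives
$$\nu_x=\nu_z=\rho(x)\,\nu_y\,\rho(x)^{-1}.$$
By Fubini's theorem for Loeb measures, $\nu_x$ equals a fixed group $\nu$ for almost all $x$. It follows that almost every element of $G^*$ normalizes $\nu$. Hence all of $G^*$ does, and so does $G=G^*T$.

Let $P$ be the Hensel group of Step 3, for a good triple with $\nu_x=\nu$. Then $\nu=\bigcap_jP_j$. The normal core $P'$ of $P$ is definable and contains $\nu$. So it contains some $P_j$, and has finite index in $P$.

**Step 5: the quotient.** For almost every $x$, saturation gives a $j$ with $\theta_x(p^j\mathcal O^d)\subseteq P'\rho(x)$. So for some $j$, the definable set $X_j$ of those $x\in\rho^{-1}(\Omega_1)$ that have this property has positive measure.

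On $X_j$, the coset $P'\rho(x)$ is determined by the cell of $x$ and the classes of the $x_i-c_i$ in $\mathbb K^\times/(1+p^{\ell+j}\mathcal O)$. So $Y=\rho(X_j)$ has $\Gamma$-internal image in $G/P'$.

We now use Ruzsa's covering argument. A maximal disjoint family of translates $gY$ with $g\in\Omega_1$ is finite. So finitely many translates of $YY^{-1}$ cover $\Omega_1$, and the image of $\Omega_1$ in $G/P'$ is $\Gamma$-internal.

In particular, the homomorphism from the torus to $G/P'$ has $\Gamma$-internal image on the units. By (i) and (ii), it is constant on a coset of $(1+\mathfrak M)^s$. So its kernel contains some $(1+p^j\mathcal O)^s$, and the image of $T$ is $\Gamma$-internal. Since $G=\Omega T$, the proof is complete. ∎

We use the classification of Presburger groups by Onshuus and Vicaría [OV] and Acosta López [Ac].

**Fact 4.3.** *A $\Gamma$-internal group has a finite-index subgroup isomorphic to $\Delta/\Lambda$, where $\Delta=\prod_{i=1}^r\Delta_i$. Each $\Delta_i$ is either $\Gamma$ or the convex subgroup generated by some $\delta_i>0$. The subgroup $\Lambda$ is free of finite rank and meets every definable subset of $\Delta$ in a finite set. Some definable subset of $\Delta$ meets every coset of $\Lambda$.*

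These data can be chosen over any model over which the group is defined. They amount to an injective, locally additive map from a product of intervals, such that finitely many translates of its image cover the group. This is a first-order condition.

**Proposition 4.4.** *In Proposition 4.2, pass to a finite-index subgroup so that $G/P'$ is abelian. Then $P'Z(G)$ has finite index in $G$.*

*Proof.* Consider a standard fibre. There $P'$ is a finite $p$-group with a bounded number $d'$ of generators. By Burnside's theorem on automorphisms acting trivially on the Frattini quotient, the prime-to-$p$ part of $|G/C_G(P')|$ divides $N=|\mathrm{GL}_{d'}(\mathbb F_p)|$.

For $g\in C_G(P')$ and $x\in G$ we have $[g^n,x]=[g,x]^n$. So $g^{|P'|}$ is central. The group $G/Z(G)$ is compact and discrete, hence finite. Its order therefore divides $N$ times a power of $p$.

The group $G/P'Z(G)$ is $\Gamma$-internal. So its order in the standard fibres is a Presburger counting function of integer parameters that range over a Presburger set. Such a function is piecewise quasi-polynomial [Wo]. Writing the pieces as finite unions of linear sets, we obtain finitely many polynomials on sets $\mathbb N^r$.

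A nonconstant integer-valued polynomial has infinitely many prime divisors. So each of these polynomials is constant. The orders are therefore bounded, and $G/P'Z(G)$ is finite. ∎

## 5. Descent to a residue field

In this section $K$ is a proper elementary extension of $\mathbb Q_p$ whose value group has finitely many convex subgroups. Let $w$ be the coarsest nontrivial coarsening of $v$. Write $\mathcal O_w$ for its ring and $\mathfrak m_w$ for its maximal ideal. The valuation $w$ is henselian, of residue characteristic $0$, with divisible archimedean value group.

Choose a maximal subfield $k$ of $\mathcal O_w$ containing $\mathbb Q_p$. It maps isomorphically onto the residue field, and we write $\bar x\in k$ for the residue of $x$. As $k$ is relatively algebraically closed in $K$, we have $k\prec K$. The group $\Gamma(k)$ is the largest proper convex subgroup of $\Gamma(K)$, and $\mathcal O(K)=\mathcal O(k)+\mathfrak m_w$.

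**Lemma 5.1.**

1. *If $X\subseteq K^n$ is $K$-definable, then $X\cap k^n$ is $k$-definable.*
2. *For such $X$ there is a nonzero polynomial $g$ over $k$ such that $x\in X\Leftrightarrow\bar x\in X$, whenever $x\in\mathcal O_w^n$ and $g(\bar x)\ne0$.*
3. *If $f:K^n\to K$ is $K$-definable and $\tau\in K^\times$, then $f(k^n)\subseteq W+\tau\mathcal O_w$ for some finite-dimensional $k$-subspace $W$ of $K$.*

*Proof.* Every finite-dimensional $k$-subspace of $K$ has a basis with distinct $w$-values. So a nonzero polynomial over $K$ can be written as $\sum a_ig_i$, with $0\ne g_i\in k[x]$ and $w(a_1)<w(a_2)<\cdots$. Elements of $1+\mathfrak m_w$ are $r$th powers for every $r$.

For $x\in k^n$, the power residues of this polynomial at $x$ are those of its first nonzero term. For $x\in\mathcal O_w^n$ with $g_1(\bar x)\neq0$, they are those of $a_1g_1(\bar x)$. Parts (1) and (2) follow by quantifier elimination.

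For (3), it suffices to show that every ultrafilter on $k^n$ contains a set on which the conclusion holds. Form the ultrapower $(K^*,k^*,w)$, with its diagonal point $x\in(k^*)^n$. Put $k'=k\langle x\rangle\subseteq k^*$.

By the first sentence of the proof, every nonzero element of the ring $K[k']$ has the form $ac(1+\epsilon)$. Here $a\in K$, $c\in k'$, and $\epsilon\in K[k']$ has positive value. So the field $Kk'$ has value group $w(K^\times)$ and residue field $k'$. Since this value group is archimedean, geometric series show that $K[k']$ is dense in $Kk'$.

The element $f(x)$ is algebraic over $Kk'$. It generates an immediate extension, because $w(K^\times)$ is divisible and $k'$ is relatively algebraically closed in $k^*$. In residue characteristic $0$, it therefore lies in the henselization of $Kk'$. A valued field of rank one is dense in its henselization.

Hence $w(f(x)-\sum a_ic_i)\ge w(\tau)$ for finitely many $a_i\in K$ and $c_i\in k'$. By Łoś's theorem, $W=\sum ka_i$ works on a set in the ultrafilter. ∎

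Let $G$ be a $K$-definable group. A *trace group* in $G$ is an abstract subgroup of $G(K)$ of the form $g(Y(k))$, where $Y$ is semialgebraic over $k$ and $g$ is $K$-definable.

By Lemma 5.1(1), a trace group is a group definable in $k^{\rm eq}$, and the trace groups contained in it are $k$-definable subgroups. By Skolem functions in $k$, a $k$-definable map from a semialgebraic set to a trace group is the restriction of a $K$-definable map to $G$.

**Lemma 5.2.** *Let $H$ be a semialgebraic group over $k$, and let $H^b$ be the group of $k$-bounded elements of $H(K)$. Let $f:H\to G$ be a $K$-definable map that is a homomorphism on $H(k)$. Then there is a $K$-definable map $f'$ that agrees with $f$ on $H(k)$ and is a homomorphism on $H^b$. For each $x\in H^b$ we have $f'(x)=f(xu)f(u)^{-1}$ for some $u\in H(k)$.*

*Proof.* This is Weil's group chunk argument. Reduction in charts gives a homomorphism $H^b\to H(k)$, $x\mapsto\bar x$. By Lemma 5.1(2), there is a $k$-definable set $\Sigma\subseteq H^2$ of smaller dimension such that $f(xy)=f(x)f(y)$ whenever $x,y\in H^b$ and $(\bar x,\bar y)\notin\Sigma$.

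Let $H'$ be the set of $a\in H(k)$ whose fibre $\Sigma_a$ has dimension less than $e=\dim H$. The complement of $H'$ has dimension less than $e$.

For $x\in H^b$ put $f'(x)=f(xu)f(u)^{-1}$, where $u\in H^b$ is chosen with $\bar u,\bar x\bar u\in H'$. For all $z\in H(k)$ outside a set of smaller dimension,
$$f(xz)=f(xu)f(u^{-1}z)\quad\text{and}\quad f(z)=f(u)f(u^{-1}z).$$
So $f'(x)=f(xz)f(z)^{-1}$ for such $z$, and $f'(x)$ does not depend on $u$. The identity
$$f(xyu)f(u)^{-1}=f(xyu)f(yu)^{-1}\cdot f(yu)f(u)^{-1}$$
then shows that $f'$ is a homomorphism.

It remains to define $f'$ by a formula. There are $u_1,\dots,u_{2e+1}\in H'$ such that, for every $a\in H(k)$, at most $e$ of the elements $au_i$ lie outside $H'$. Independent generic elements have this property, and it is first order. Then $f'(x)$ is the majority value among the $f(xu_i)f(u_i)^{-1}$. ∎

If $H$ is compact, then $H^b=H(K)$, so $f'$ is a definable homomorphism $H\to G$.

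**Lemma 5.3.** *Let $P$ be a Hensel group of dimension $0$ over $K$, and let $c:K^n\to P$ be $K$-definable. Then there are trace groups $R\trianglelefteq P^\flat$ in $P$ with the following properties.*

- *$P^\flat$ contains $c(k^n)$ and all the $\varphi(e_i)$.*
- *Over $k$, the group $R$ has an additive series in $P^\flat$, and $P^\flat/R$ is compact.*

*Proof.* Choose a nonzero $\tau\in\mathfrak m_w$ such that $\varphi$ is constant on the cosets of $\tau\mathcal O_w^d$. Lift $c$ to a map $\tilde c:K^n\to\mathcal O^d$. By Lemma 5.1(3), there is a finite-dimensional $k$-subspace $W\subseteq\mathfrak m_w$ such that
$$A=\mathcal O(k)+I,\qquad\text{where } I=W+\tau\mathcal O_w,$$
contains the coefficients of the polynomials in (4.1) and the coordinates of all points of $\tilde c(k^n)$.

Since $w$ has rank one, all sufficiently long products of elements of $W$ lie in $\tau\mathcal O_w$. So after enlarging $W$, we may assume that $A$ is a ring and that $I$ is an ideal, nilpotent modulo $\tau\mathcal O_w$. Geometric series show that the elements of $1+pA$ are invertible in $A$.

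Let $x,y\in A^d$. Modulo $I$, the system (4.1) has a solution in $\mathcal O(k)^e$. Newton's iteration from this solution stays in $A^e$. After finitely many steps it agrees with $z(x,y)$ modulo $\tau\mathcal O_w$. So $z(x,y)\in A^e$, and Lemma 4.1 applies to $A$.

Put $P^\flat=\varphi(A^d)$ and $R=\varphi(I^d)$. These are trace groups, because $\varphi$ factors through $(A/\tau\mathcal O_w)^d$. The powers of the ideal $I$, taken modulo $\tau\mathcal O_w$, give the additive series. The quotient $P^\flat/R$ is a Hensel group over $k$, so it is compact. ∎

## 6. Covers of almost compact groups

**Theorem 6.1.** *Every almost compact group $G$ has a cover. The cover can be chosen compact if $G$ is compact, and at the same time abelian if $G$ is abelian.*

*Proof.* The group $G$ and its central subgroup $T$ are defined over a model $K=\mathbb Q_p\langle a\rangle$ with $a$ finite. Its value group has finitely many convex subgroups. We use induction on their number.

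If $\Gamma(K)=\mathbb Z$, then $K=\mathbb Q_p$. Let $C$ be a compact open semialgebraic subgroup of $G$. Then $TC$ has finite index, and $C$ itself has finite index if $G$ is compact. Lemma 2.1 gives the result.

Otherwise let $k$ be as in §5. The theorem holds over $k$ by induction.

**Step 1: reduction to dimension zero.** Conjugation in $G$ factors through the compact group $G/T$. So the normal core of a compact open semialgebraic subgroup is open. By Lemma 2.1 we may divide by it, and assume $\dim G=0$.

By Propositions 4.2 and 4.4, after passing to finite index, the homomorphism $P'\times Z(G)\to G$ has finite-index image. Covers restrict to subgroups. So it suffices to treat Hensel groups and abelian almost compact groups, both of dimension $0$.

**Step 2: Hensel groups.** Let $P$ be a Hensel group of dimension $0$, and take $P^\flat$ from Lemma 5.3. By Lemma 3.9 over $k$, the elements $\varphi(e_i)$ lie in a compact $k$-definable subgroup of $P^\flat$. By induction this subgroup has a compact cover $H$ over $k$, which is abelian if $P$ is.

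Lemma 5.2 extends the map $H(k)\to P(K)$ to a $K$-definable homomorphism $H\to P$. Its image contains all the $\varphi(e_i)$, so it is surjective.

**Step 3: abelian groups.** Let $G$ be abelian, with $P$ as in Proposition 4.2. After passing to finite index, Fact 4.3 gives a surjection $\lambda:\Delta\to G/P$ with kernel $\Lambda$, defined over $K$. Write $\lambda_i$ for its restriction to $\Delta_i$.

*Claim.* For each $i$ there are an abelian group $H_i$ and homomorphisms $\chi_i:H_i\to\Delta_i$ and $f_i:H_i\to G$ with the following properties.

- $H_i$, $\chi_i$ and $f_i$ are locally definable, and the $\chi_i$-preimage of each definable subset of $\Delta_i$ is semialgebraic.
- $\chi_i$ has compact kernel and finite-index image.
- $f_i\equiv\lambda_i\chi_i$ modulo $P$.

Here *locally definable* means that $H_i$ is a countable union of definable sets on which the operations and maps are definable.

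We use the following construction twice. Let $G'\supseteq P$ be an abelian group over $K$. Let $Y$ be semialgebraic over $k$, and let $s$ be a $K$-definable map such that the image of $s(Y(k))$ in $G'/P$ is a group. Apply Lemma 5.3 to the map
$$c(x,y,z)=s(x)-s(y)-s(z),$$
redefined to be $0$ where this value is not in $P$. Then
$$E=s(Y(k))+P^\flat\ \text{ is a trace group, and }\ E\cap P=P^\flat. \tag{6.1}$$

*Case (a): $\Delta_i=\Gamma$.* By Lemma 3.3, $\lambda_iv$ lifts to a homomorphism $f_i:\mathbb K^{\times n}\to G$. Take $H_i=\mathbb K^{\times n}$ and $\chi_i=v$.

*Case (b): $\delta_i\in\Gamma(k)$.* Let $\hat G=G\times_{G/P}\Delta_i$. Choose a $K$-point $g$ of $\hat G$ above $\delta_i$. Then $G'=\hat G/\mathbb Zg$ is a $K$-definable extension of $\Delta_i/\mathbb Z\delta_i$ by $P$. The group $\Delta_i/\mathbb Z\delta_i$ is compact and has the same points over $k$ and over $K$.

Let $Y=\{x:0\le v(x)<\delta_i\}$, let $s:Y\to G'$ lift $v$, and form $E$ as in (6.1). Then $E/R$ is compact over $k$. By Lemma 3.9, some compact subgroup of $E$ maps onto $\Delta_i/\mathbb Z\delta_i$. By induction this subgroup has a compact abelian cover $H$ over $k$.

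Lemma 5.2 gives a $K$-definable homomorphism $H\to G'$ that is surjective modulo $P$. Take $H_i=H\times_{G'}\hat G$, with its natural maps to $\Delta_i$ and $G$.

*Case (c): $\delta_i>\Gamma(k)$.* Let $s$ be a $K$-definable lift of $\lambda_iv$ to $G$, defined on $\{x:|v(x)|\le\delta_i\}$. This set contains $k^\times$. Form $E$ as in (6.1), with $Y(k)=k^\times$. Then $E/P^\flat=\Gamma(k)$.

We first work over $k$. By Lemma 3.3, $v$ lifts to a homomorphism from some $k^{\times n}$ to $E/R$. By Lemma 3.5, the preimage in $E$ of its image is split. So there is a morphism $B^0\to E$ whose composite to $\Gamma$ is nontrivial.

This composite kills $U$, which is a union of compact subgroups. So on some cocharacter it is a nonzero rational multiple of $v$. After reparametrizing, we obtain a $k$-definable homomorphism $k^{\times n}\to E$ that lifts $v$, for some $n$.

This homomorphism is the restriction of a $K$-definable map $f$ to $G$. Replacing $f$ by $s$ where necessary, we may assume that $f$ lifts $\lambda_iv$ wherever $|v(x)|\le\delta_i$. Apply Lemma 5.2 to obtain $f'$. For every positive $\epsilon\in\Gamma(k)$, the following holds on the set $\{x\in K^{\times n}:|v(x)|\le\epsilon\}$:

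> $f'$ lifts $\lambda_iv$, and $f'(xy)=f'(x)+f'(y)$ whenever $x$, $y$ and $xy$ lie in the set.

This is a definable condition on $\epsilon\le\delta_i$. So it also holds for some $\epsilon\in\Gamma(K)$ above $\Gamma(k)$. Since $\Gamma(K)/\Gamma(k)$ is archimedean, this $\epsilon$ generates $\Delta_i$ as a convex subgroup.

Let $H_i=\{x\in\mathbb K^{\times n}:v(x)\in\Delta_i\}$ and $\chi_i=v$. Choose $t\in K^{\times n}$ with $\epsilon/3\le v(t)\le\epsilon/2$. Define
$$f_i(t^jx)=jf'(t)+f'(x)\qquad(j\in\mathbb Z,\ 0\le v(x)<v(t)).$$
The local additivity of $f'$ makes $f_i$ a homomorphism. This proves the claim.

To finish, let $\tilde P\to P$ be a compact abelian cover from Step 2, and put $\hat H=\tilde P\times\prod_iH_i$. We obtain homomorphisms $f:\hat H\to G$ and $\chi:\hat H\to\Delta$ with $f\equiv\lambda\chi$ modulo $P$. The image of $f$ contains $P$ and has finite index in $G$.

Lift a basis of $\Lambda\cap\chi(\hat H)$ to $\hat H$. Adjust the lifts by elements of $\tilde P$ so that they lie in $\ker f$, and let $\tilde\Lambda$ be the group they generate. For a suitable definable set $\Pi\subseteq\Delta$, the group $\hat H/\tilde\Lambda$ is the quotient of $\chi^{-1}(\Pi)$ by a definable equivalence relation with finite classes. So it is a semialgebraic abelian group, and it covers a finite-index subgroup of $G$.

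If $G$ is compact, case (a) does not occur. Then $\hat H/\tilde\Lambda$ is an extension of a bounded Presburger group by the compact group $\ker\chi$, so it is compact. Lemma 2.1 completes the proof. ∎

## 7. Proofs of the main results

**Proof of Theorem A.** By transfer we may work in $\mathbb K$. Take $U$, $L$ and $D$ from Theorem 3.10, and a cover $\tilde D\to D$ from Theorem 6.1. The semialgebraic group $U\rtimes(L\times\tilde D)$ maps to $G$ with finite-index image.

Among all semialgebraic groups with such a homomorphism to $G$, choose $H$ of least dimension. Let $N$ be the kernel. We show that $N$ is compact.

Suppose that $N$ contains an unbounded abelian subgroup that is normal in $H$. Lemma 3.4 gives an infinite dfg subgroup $A\le N$ that is normal in a finite-index subgroup $H'$ of $H$. The quotient of a semialgebraic set by the action of a dfg group is semialgebraic [AJ, Theorem 4.1]. So $H'/A$ contradicts the choice of $H$.

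By Proposition 3.8, $N$ therefore has a cocompact subgroup $L'$ of Levi type that is normal in $H$. By (2.1), $C_H(L')$ has finite-index image in $G$. Minimality forces $L'=1$, so $N$ is compact. Lemma 2.1 now gives a cover of $G$ with compact kernel. ∎

**Proof of Theorem B.** (1) Apply Theorem 3.10 over $\mathbb Q_p$. Let $T_1\to D$ witness that $D$ is almost compact, where $T_1$ has finite index in a split torus $\mathbf T(\mathbb Q_p)$.

By [HP, Theorem A], a semialgebraic group over $\mathbb Q_p$ is definably locally isomorphic to an algebraic group. So some compact open subgroup $C$ of $D$ embeds definably in an algebraic group $\mathbf C(\mathbb Q_p)$. The image of $T_1\times C$ in $D$ is open and cocompact, so it has finite index.

Put $E=L\times T_1\times C$. Then $U\rtimes E$ maps onto a finite-index subgroup $G_0$ of $G$. Consider the natural homomorphism
$$E\longrightarrow \mathrm{Aut}(\mathrm{Lie}\,L)\times\mathbf T\times\mathbf C\times\mathrm{Aut}(\mathbf U).$$
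Its kernel $F$ is a subgroup of the finite group $Z(L)$ and acts trivially on $U$. So $F$ is central in $G_0$. The group $H=U\rtimes(E/F)$ is a semialgebraic subgroup of an algebraic group, and it maps onto $G_0/F$. Let $N$ be the kernel of this map.

Let $\mathbf N\trianglelefteq\mathbf H$ be the Zariski closures of $N$ and $H$. We obtain a homomorphism
$$G_0/F=H/N\longrightarrow(\mathbf H/\mathbf N)(\mathbb Q_p).$$
Zariski closure preserves dimension. So the image is open, and the kernel has dimension $0$. As $G$ is semialgebraic, the kernel is finite.

(2) Apply (1) to the semialgebraic group given by Theorem A.

(3) A countable group has dimension $0$. After passing to finite index, take $S$ as in Step 1 of Theorem 3.10. By Proposition 3.8, $G/S$ is compact, hence finite. So $G$ is split, witnessed by some $B_1\to G$ whose kernel $\Lambda$ is compact and open.

By Lemma 3.3, $B^0$ centralizes $\Lambda$. Both are Zariski dense in $\mathbf B$, so $\mathbf B=\mathbb G_a^r\times\mathbb G_m^s$. For sufficiently divisible $n$, the intersection of $\Lambda$ with $\mathbb Q_p^r\times(\mathbb Q_p^{\times n})^s$ is the product of a lattice in $\mathbb Q_p^r$ and $(\mathbb Z_p^{\times n})^s$. The quotient is $(\mathbb Q_p/\mathbb Z_p)^r\times\mathbb Z^s$. ∎

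**Proof of Corollary C.** Write $G=H/C$ as in Theorem A. The group $C$ has fsg [Jo], so it carries a definable invariant Keisler measure $\mu$. For definable $X\subseteq H$, integrate the function $gC\mapsto\mu(g^{-1}X\cap C)$ against an invariant measure on $G$. This defines an invariant measure on $H$, so $H$ is definably amenable.

By [PYZ, Theorem A], $H$ has a normal dfg subgroup with fsg quotient. Both properties pass to homomorphic images. So the image of this subgroup in $G$ is as required. ∎
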